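\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Profit}{\textsc{Profit}}
\newcommand{\Welfare}{\textsc{Welfare}}
\newcommand{\Linear}{\textsc{Opt-Linear}}

\title{Linear Contracts under Hidden Types:\\ A Short Proof of the $\Theta(n\log T)$ Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear contract, a principal pays an agent a fixed share of the reward that the agent's hidden action produces. Guruganesh, Schneider and Wang proved that when the agent has $n$ actions and one of $T$ equally likely hidden types, the worst-case ratio between the optimal welfare and the profit of the best linear contract is $\Theta(n\log T)$.

We give a short, self-contained proof of both directions. The key observation is that the share $c/(c+x)$ earns a profit of at least $x$ from every type for which an action of cost $c$ adds at least $x$ to the available welfare. No analysis of upper envelopes or breakpoints is needed. The argument also finds the worst-case ratio exactly: it is $1+(n-1)H_T$, where $H_T$ is the $T$th harmonic number.
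\end{abstract}

\section{Introduction}

Suppose that a principal delegates a task to an agent. The agent picks one of $n$ costly actions, and the principal collects a random reward. The principal is missing two pieces of information: which action was taken (\emph{moral hazard}), and which of $T$ types the agent has (\emph{adverse selection}). The type determines how productive each action is, but not what it costs.

A natural way to motivate such an agent is a \emph{linear contract}, which hands over a fraction $\alpha$ of the reward. A principal who saw both the action and the type could instead keep the entire optimal welfare. How much is lost by using a linear contract? Guruganesh, Schneider and Wang~\cite{GSW} answered this question up to a constant factor. Our aim is to give a simpler proof of their answer.

\subsection{Our Results}

\subsubsection*{Contracts without Types}

We first recall what happens with a single type. D\"utting, Roughgarden and Talgam-Cohen~\cite{DRT} showed that the worst-case loss is a factor of $n$. They follow the agent's best response as $\alpha$ grows from $0$ to $1$. At each \emph{breakpoint}, where the agent switches actions, the increase in welfare is at most the principal's profit at that point. Summing the increases gives the bound.

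\subsubsection*{Contracts with Types}

With several types, each type has its own breakpoints, and one contract must serve all of them. The main result of~\cite{GSW} (Theorem~3 of the arXiv version, proved there as Theorems~4 and~6) is that the loss becomes $\Theta(n\log T)$. We prove it in the following sharp form. Here $\Welfare$ is the optimal welfare, $\Linear$ is the profit of the best linear contract, and $H_T \triangleq \sum_{k=1}^T 1/k$.

\begin{theorem}[Linear contracts]\label{thm:main}
Every principal-agent problem with $n$ actions and $T$ equally likely types satisfies
\[
  \Welfare \le \bigl(1+(n-1)H_T\bigr)\,\Linear .
\]
For every $n,T\ge1$ this factor is the smallest possible, even for problems with two outcomes.
\end{theorem}

For $n,T\ge2$ the factor lies between $\frac12 n\ln T$ and $3n\ln T$, so Theorem~\ref{thm:main} contains both halves of the original statement. For $T=1$ it is the factor $n$ of~\cite{DRT}.

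The proof of the guarantee in~\cite{GSW} first modifies the instance so that every action is played under some contract. It then merges the $(n-1)T$ breakpoints of all types and bounds the profit at each one by the minimum of two cumulative quantities. Finally it discards an initial segment of breakpoints, regroups the rest by how often their cost gap has occurred, and applies the pigeonhole principle twice.

We avoid these steps by not using breakpoints. Our contracts are chosen from the cost of one action and a target profit, and a direct comparison of utilities shows that they reach the target. This lets us treat each action separately. For tightness we use essentially the instance of~\cite{GSW}. Where the original analysis orders all breakpoints and estimates the profit between consecutive ones, ours uses one incentive constraint of one type.

\subsection{Related Work}

The closest work is~\cite{GSW}, to which the $\Theta(n\log T)$ theorem and the design of the tight instance are due. That paper also contains hardness results, comparisons among other benchmarks, and a refinement for repeated cost gaps, which we do not revisit. Splitting welfare into increments and charging each to a linear contract is the idea of~\cite{DRT}, as is the use of rapidly growing costs in the lower bound; see~\cite{DFT} for a recent exposition. Our Lemma~\ref{lem:price} is a variant of their charging inequality in which the contract does not depend on the type. We know of no earlier proof of the $O(n\log T)$ guarantee other than the original one, and of no earlier statement of the exact ratio for $T>1$.

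The step from Lemma~\ref{lem:price} to the harmonic number is the standard argument that a single posted price recovers a logarithmic fraction of the buyers' total value (see, e.g.,~\cite{GHW,GHKKKM}). Zuo~\cite{Zuo} relates linear contracts to posted prices in the context of online learning. Brustle et al.~\cite{BDLPR} compare uniform anonymous contracts with welfare in a multi-agent model.

Other work varies the assumptions on types. Castiglioni, Marchesi and Gatti~\cite{CMG} obtain an $\Omega(T)$ loss using type-dependent costs and geometrically weighted types. Alon et al.~\cite{ADLT} analyze linear contracts when the type determines the cost of effort. Guruganesh, Schneider, Wang and Zhao~\cite{GSWZ} point out that the proof in~\cite{GSW} relies both on shared costs and on the uniform distribution over types.

\subsection{Organization}

Section~\ref{sec:prelims} defines the model and the two benchmarks. Section~\ref{sec:linear} contains the entire proof of Theorem~\ref{thm:main}. Appendix~\ref{apx:priors} applies the same argument to an arbitrary distribution over types.

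\section{Preliminaries}\label{sec:prelims}

We use the model of~\cite{GSW}, and write $[n]$ for $\{1,\dots,n\}$.

\subsection{The Principal-Agent Problem with Typed Agents}

There are $n$ actions with costs $0=c_1\le c_2\le\dots\le c_n$, and $m$ outcomes with nonnegative rewards $r_1,\dots,r_m$. The agent's type $t$ is uniform on $[T]$. When type $t$ plays action $i$, outcome $j$ occurs with probability $F^{(t)}_{i,j}$, so the expected reward is
\[
  R^{(t)}_i \triangleq \sum_{j=1}^m F^{(t)}_{i,j}\, r_j \ge 0 .
\]

Under the linear contract $\alpha\in[0,1]$, type $t$ plays an action $i$ that maximizes the utility $\alpha R^{(t)}_i-c_i$, with ties resolved in the principal's favor. The principal's profit from this type is $(1-\alpha)R^{(t)}_i$, which is never negative. We write $\Profit(\alpha)$ for the average of this profit over types.

\subsection{Two Benchmarks}

We compare the optimal welfare with the profit of the best linear contract:
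\[
  \Welfare \triangleq \E_t\Bigl[\max_{i\in[n]}\bigl(R^{(t)}_i-c_i\bigr)\Bigr],
  \qquad
  \Linear \triangleq \max_{\alpha\in[0,1]}\Profit(\alpha).
\]

\section{Linear Contracts}\label{sec:linear}

In this section we prove Theorem~\ref{thm:main}. Imagine making the actions available one at a time, cheapest first. The \emph{gain} of type $t$ from action $i\ge2$ is the amount by which this action raises the best available welfare:
\[
  g^{(t)}_i \triangleq \max_{j\le i}\bigl(R^{(t)}_j-c_j\bigr)-\max_{j<i}\bigl(R^{(t)}_j-c_j\bigr)\ \ge 0 .
\]
The gains telescope, so
\begin{equation}\label{eq:telescope}
  \Welfare = \E_t\bigl[R^{(t)}_1\bigr]+\sum_{i=2}^n \E_t\bigl[g^{(t)}_i\bigr].
\end{equation}
We will bound the first term by $\Linear$ and each of the others by $H_T\cdot\Linear$. We will then see that all of these bounds can be nearly tight at once.

\subsection{Linear Contracts: Profit Guarantee}

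The contract $c_i/(c_i+x)$ splits a reward of $c_i+x$ into $c_i$ for the agent and $x$ for the principal. It is the same contract for all types, because they share their costs. It behaves like a posted price of $x$ offered to buyers whose values are the gains $g^{(t)}_i$.

\begin{lemma}\label{lem:price}
Let $i\ge2$ and $x>0$. The linear contract $\alpha=c_i/(c_i+x)$ earns profit at least $x$ from every type $t$ with $g^{(t)}_i\ge x$.
\end{lemma}

\begin{proof}
Fix such a type and drop the superscript. Since $g_i\ge x>0$, we have $R_i-c_i\ge R_j-c_j+x$ for all $j<i$. Taking $j=1$ gives $R_i\ge c_i+x$. Moreover, for all $j<i$,
\[
  \alpha(R_i-R_j)\ \ge\ \alpha(c_i+x)-\alpha c_j\ =\ c_i-\alpha c_j\ \ge\ c_i-c_j ,
\]
so the agent likes action $i$ at least as much as every earlier action.

If $i$ is a best response, the tie-breaking rule gives the principal at least $(1-\alpha)R_i$. Otherwise the agent plays a strictly better action $a$, so $a>i$. Then $\alpha(R_a-R_i)>c_a-c_i\ge0$, and hence $R_a>R_i$. In both cases the profit is at least $(1-\alpha)R_i\ge(1-\alpha)(c_i+x)=x$.
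\end{proof}

\begin{theorem}\label{thm:upper}
Every principal-agent problem satisfies $\Welfare\le\bigl(1+(n-1)H_T\bigr)\,\Linear$.
\end{theorem}

\begin{proof}
Fix $i\ge2$, and list the gains $g^{(1)}_i,\dots,g^{(T)}_i$ in decreasing order as $x_1\ge\dots\ge x_T$. At least $k$ types have gain at least $x_k$, and no type yields negative profit. Lemma~\ref{lem:price} therefore gives $\Linear\ge kx_k/T$ (this is trivial if $x_k=0$). Hence
\[
  \E_t\bigl[g^{(t)}_i\bigr]=\sum_{k=1}^T\frac{x_k}{T}\le\sum_{k=1}^T\frac{\Linear}{k}=H_T\cdot\Linear .
\]
Under the contract $\alpha=0$, action $1$ is a best response for every type, so $\E_t[R^{(t)}_1]\le\Profit(0)\le\Linear$. Substituting these bounds into~\eqref{eq:telescope} proves the theorem.
\end{proof}

\subsection{Linear Contracts: Tight Counterexample}

The proof above suggests giving type $t$ a gain of $T/t$ from every action, so that $kx_k/T=1$ for all $k$. The costs should grow so quickly that only the most expensive action in use matters for the profit. This is the instance of~\cite{GSW}, rescaled, with one unit added to every expected reward and with cost gaps chosen to simplify the calculation.

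\begin{theorem}\label{thm:lower}
For all $n,T\ge1$ and $\epsilon>0$, some principal-agent problem with $n$ actions, $T$ types and two outcomes has
\[
  \Welfare=1+(n-1)H_T \qquad\text{and}\qquad \Linear\le1+\epsilon .
\]
\end{theorem}

\begin{proof}
Let $c_1\triangleq0$. For $i\ge2$ let $c_i\triangleq c_{i-1}+\delta_i$, where $\delta_i\triangleq (c_{i-1}+nT)\,T/\epsilon$. Set
\[
  R^{(t)}_i\triangleq c_i+1+(i-1)\frac Tt\ \le\ c_i+nT .
\]
To realize these expected rewards, take two outcomes with rewards $0$ and $M\triangleq c_n+nT$, and let the second occur with probability $R^{(t)}_i/M$. Action $n$ maximizes welfare for every type, so $\Welfare=\E_t[1+(n-1)T/t]=1+(n-1)H_T$.

Now fix any $\alpha\in[0,1]$. Let $i$ be the largest action that any type plays, and let $k$ be the largest type that plays it. If $i=1$, then $\Profit(\alpha)=1-\alpha\le1$. Otherwise, type $k$ weakly prefers $i$ to $i-1$. This says that $\alpha(\delta_i+T/k)\ge\delta_i$, and so
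\begin{equation}\label{eq:share}
  1-\alpha\le\frac{T}{k\,\delta_i}.
\end{equation}
At most $k$ types play action $i$, and the others play actions of cost at most $c_{i-1}$. The expected reward, averaged over types, is therefore at most
\begin{equation}\label{eq:reward}
  \frac kT\,\delta_i+c_{i-1}+nT=\frac{(k+\epsilon)\,\delta_i}{T}.
\end{equation}
Multiplying~\eqref{eq:share} by~\eqref{eq:reward} gives $\Profit(\alpha)\le(k+\epsilon)/k\le1+\epsilon$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\appendix

\section{Types with Unequal Probabilities}\label{apx:priors}

The theorem of~\cite{GSW} is proved for equally likely types, with a remark that the results of that paper generalize to other distributions. In this appendix we determine what the ratio becomes. Suppose that type $t$ has probability $p_t>0$, and define
\[
  H(p)\triangleq\max_{\pi}\ \sum_{k=1}^T\frac{p_{\pi(k)}}{p_{\pi(1)}+\dots+p_{\pi(k)}},
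\]
where $\pi$ ranges over the orderings of $[T]$.

\begin{theorem}
Over all problems with $n$ actions, type distribution $p$ and positive welfare, the supremum of $\Welfare/\Linear$ is $1+(n-1)H(p)$.
\end{theorem}

\begin{proof}
Given a labeling of the types, write $q_k\triangleq p_1+\dots+p_k$. This quantity takes the place of $k/T$.

For the upper bound, fix $i\ge2$ and label the types by decreasing gain. Lemma~\ref{lem:price} gives $q_k\,g^{(k)}_i\le\Linear$, so
\[
  \E_t\bigl[g^{(t)}_i\bigr]\le\sum_{k=1}^T\frac{p_k}{q_k}\,\Linear\le H(p)\,\Linear .
\]
We conclude from~\eqref{eq:telescope} as before.

For the lower bound, label the types in an order that attains $H(p)$. In the construction of Theorem~\ref{thm:lower}, take
\[
  \delta_i\triangleq\frac{c_{i-1}+n/q_1}{\epsilon q_1},\qquad
  R^{(t)}_i\triangleq c_i+1+\frac{i-1}{q_t}\le c_i+\frac n{q_1},\qquad
  M\triangleq c_n+\frac n{q_1}.
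\]
Then $\Welfare=1+(n-1)H(p)$. Inequality~\eqref{eq:share} becomes $1-\alpha\le1/(q_k\delta_i)$, and the bound~\eqref{eq:reward} becomes $q_k\delta_i+c_{i-1}+n/q_1=(q_k+\epsilon q_1)\delta_i$. Their product is again at most $1+\epsilon$.
\end{proof}

If $p_t$ is proportional to $2^t$, then $p_k/q_k>1/2$ for every $k$, and so $H(p)>T/2$. Thus the logarithmic dependence on $T$ does not hold for arbitrary distributions, even when all types share their costs.

\end{document}
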